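\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Po{\operatorname{Po}}
\newcommand\ett[1]{\boldsymbol1\{#1\}}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\gl{\lambda}
\newcommand\gL{\Lambda}
\newcommand\gd{\delta}
\newcommand\cM{\mathcal M}
\newcommand\hX{\widehat X}
\newcommand\hZ{\widehat Z}
\newcommand\hmu{\widehat\mu}
\newcommand\hp{\widehat p}
\newcommand\simple{\text{ is simple}}

\title[The probability that a random multigraph is simple]
{The probability that a random multigraph is simple: a short proof}
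\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{05C80; 05C30, 60C05}

\begin{document}

\begin{abstract}
Let $G^*$ be the configuration model with degrees $d_1,\dots,d_n$, where
$\sum_i d_i\to\infty$. Janson found an asymptotic formula for the probability
that $G^*$ is simple, and showed that this probability is bounded away from 0
exactly when $\sum_i d_i^2=O(\sum_i d_i)$. We give a short proof of both
results, with no restriction on the maximum degree, by comparing two exact
inclusion--exclusion expansions term by term.

The same comparison gives error bounds for moments and in total variation, and
it applies to bipartite graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $d_1,\dots,d_n$ be non-negative integers whose sum
\begin{equation}
  N:=\sum_i d_i
\end{equation}
is even and positive. Give each vertex $i\in[n]:=\{1,\dots,n\}$ its own $d_i$
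\emph{half-edges}, choose a uniformly random pairing of all $N$ half-edges, and
regard each pair as an edge. The resulting multigraph $G^*=G^*(n,(d_i)_1^n)$ is
the configuration model of Bollob\'as \cite{BB80}. Given that it is simple,
$G^*$ is uniform among the simple graphs with these degrees. Hence properties
that hold with probability tending to 1 carry over from $G^*$ to the uniform
simple graph whenever $\P(G^*\simple)$ is bounded away from 0. (Limits refer to
a sequence of degree sequences, whose index we suppress.)

Under various restrictions on $\max_i d_i$, this probability was estimated by
Bender and Canfield \cite{BC}, Bollob\'as \cite{BB80}, McKay \cite{McKay} and
McKay and Wormald \cite{MW}. The general criterion is due to Janson.

\begin{theorem}[Janson \cite{JI,JII}]\label{T0}
If $N\to\infty$, then
\[
 \liminf \P(G^*\simple)>0 \iff \sum_i d_i^2=O(N).
\]
\end{theorem}

We identify a multigraph on $[n]$ with the array $k=(k_{ij})_{i\le j}$ of its
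edge multiplicities, $k_{ii}$ being the number of loops at $i$. Let
$X=(X_{ij})$ be the array of $G^*$. Put
\begin{equation}\label{gl}
 \gl_i:=\frac{d_i(d_i-1)}{2N},\qquad
 \gl_{ij}:=\frac{\sqrt{d_i(d_i-1)d_j(d_j-1)}}{N}\quad(i\neq j),
\end{equation}
and let $\hX$ be the random multigraph with independent multiplicities
$\hX_{ii}\sim\Po(\gl_i)$ and $\hX_{ij}\sim\Po(\gl_{ij})$, $i<j$. Then
\begin{equation}\label{hp}
 \hp:=\P(\hX\simple)=\prod_i e^{-\gl_i}\prod_{i<j}(1+\gl_{ij})e^{-\gl_{ij}}.
\end{equation}
Theorem~\ref{T0} is a consequence of the following formula.

\begin{theorem}[Janson \cite{JI,JII}]\label{T1}
If $N\to\infty$, then $\P(G^*\simple)=\hp+o(1)$, that is,
\[
 \P(G^*\simple)=
 \exp\Bigl(-\sum_i\gl_i-\sum_{i<j}\bigl(\gl_{ij}-\log(1+\gl_{ij})\bigr)\Bigr)
 +o(1).
\]
\end{theorem}

The difficulty is that some degrees may be of order $N^{1/2}$, and then the
number
\begin{equation}\label{Z}
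 Z:=\sum_i X_{ii}+\sum_{i<j}\binom{X_{ij}}2
\end{equation}
of loops and pairs of parallel edges need not be asymptotically Poisson. We
know of two proofs that cover this case. The first \cite{JI} uses switchings to
show that loops and multiple edges at different places are almost independent.
The second \cite{JII} compares the moments of $Z$, through several intermediate
models, with those of the variable $\hZ$ defined in the same way from $\hX$,
and then uses Carleman's criterion. Angel, van der Hofstad and Holmgren
\cite{AHH} obtained Poisson approximations with error bounds by Stein's method,
but these do not give Theorem~\ref{T1} when there are degrees of order
$N^{1/2}$.

The purpose of this paper is to give a proof that needs only one elementary
estimate. For multigraphs $x$ and $k$, let $|k|:=\sum_{i\le j}k_{ij}$ and
$\binom xk:=\prod_{i\le j}\binom{x_{ij}}{k_{ij}}$, and define the binomial
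moments
\begin{equation}
 \mu(k):=\E\binom Xk,\qquad \hmu(k):=\E\binom{\hX}k .
\end{equation}
Both are explicit products. Let $\cM$ be the set of multigraphs on $[n]$
\emph{without single edges}, meaning that $k_{ij}\neq1$ for all $i<j$; loops
are unrestricted. Inclusion--exclusion expresses the probability of being
simple as a linear combination of the binomial moments with $k\in\cM$, with
coefficients bounded by $2^{|k|}$. When $\sum_i d_i^2=O(N)$, it therefore
suffices to prove the following lemma, which we do in Section~\ref{Spflemma}.

\begin{lemma}\label{Lmain}
Suppose that $\sum_i d_i^2=O(N)$. Then, for every fixed $R\ge1$,
\begin{equation}\label{main}
 \sum_{k\in\cM}R^{|k|}\,\bigl|\mu(k)-\hmu(k)\bigr|=O\bigl(N^{-1/2}\bigr).
\end{equation}
\end{lemma}

The implicit constant depends only on $R$ and on an upper bound for
$\sum_i d_i^2/N$. When $\sum_i d_i^2/N\to\infty$, Chebyshev's inequality for
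the number of loops replaces the vertex splitting used in \cite{JI,JII}.

\begin{remark}
Several ingredients come from earlier work. Moment calculations in the
configuration model go back to \cite{BB80}. In \cite[Lemma 4.1]{JI},
inclusion--exclusion is applied to a single multiplicity $X_{ij}$; the
cancellation of the first-order term, and an estimate of falling factorials
like \eqref{rho} below, appear there. In \cite[Section 3]{JII} it is observed
that the relevant multigraphs have no vertex of degree 1, and that a vertex of
larger degree yields a saving $N^{-1/2}$. Inclusion--exclusion over marked
loops and multiple edges is also used in other enumeration problems by de
Panafieu and Ramos \cite{dPR} and de Panafieu \cite{dP}. What we add is to
expand in all multiplicities at once, and to bound the whole series by a
product. This removes the need both for a proof of approximate independence and
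for the method of moments.
\end{remark}

The proof of Theorems \ref{T0} and \ref{T1} is complete at the end of
Section~\ref{Spf}, and uses no result from the papers cited. In
Section~\ref{Smom} we deduce from Lemma~\ref{Lmain} the results of \cite{JII}
on the moments and the distribution of $Z$, and in Section~\ref{Sbi} we
consider bipartite graphs.

\section{Preliminaries}\label{Sprel}

We write $(d)_r:=d(d-1)\dotsm(d-r+1)$ and
\begin{equation}\label{a}
 a_i:=\sqrt{d_i(d_i-1)/N},
\end{equation}
so that $\gl_i=a_i^2/2$ and $\gl_{ij}=a_ia_j$. For a multigraph $k$, let
$\gd_i=\gd_i(k)$ be the degree of vertex $i$, with loops counted twice, so that
$\sum_i\gd_i=2|k|$. Let further
\[
 c(k):=\prod_i2^{-k_{ii}}\prod_{i\le j}\frac1{k_{ij}!},
 \qquad
 q_\ell:=\prod_{j=1}^{\ell}\frac{N}{N-2j+1}\quad(2\ell\le N),
\]
and set $q_\ell:=1$ for $2\ell>N$.

\begin{lemma}\label{Lexact}
For every multigraph $k$, with $\ell:=|k|$,
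\begin{equation}\label{exact}
 \mu(k)=c(k)\,q_\ell\, N^{-\ell}\prod_i(d_i)_{\gd_i},
 \qquad
 \hmu(k)=c(k)\prod_i a_i^{\gd_i}.
\end{equation}
\end{lemma}

\begin{proof}
The variable $\binom Xk$ counts the subsets of the random pairing that form the
multigraph $k$. There are $\prod_i(d_i)_{\gd_i}$ ways to assign distinct
half-edges, at the correct vertices, to the $2\ell$ ends of the edges of $k$.
Two assignments give the same set of pairs exactly when they differ by
permuting edges with the same endpoints and reversing loops. Thus there are
$c(k)\prod_i(d_i)_{\gd_i}$ possible sets. If $2\ell>N$ this number is 0;
otherwise each set is contained in the pairing with probability
$1/((N-1)(N-3)\dotsm(N-2\ell+1))=q_\ell N^{-\ell}$.

The second formula follows from independence, since $\E\binom Wr=\gl^r/r!$ for
$W\sim\Po(\gl)$.
\end{proof}

\begin{lemma}\label{Lsum}
Suppose that $\sum_i a_i^2=O(1)$. Then, for fixed $K\ge1$ and $r\ge1$, and
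uniformly in $i$,
\begin{equation}\label{sum}
 \sum_{k\in\cM}K^{|k|}\hmu(k)=O(1),
 \qquad
 \sum_{k\in\cM:\,\gd_i\ge r}K^{|k|}\hmu(k)=O(a_i^r).
\end{equation}
\end{lemma}

\begin{proof}
For $y\ge0$ we have $e^y-y\le e^{y^2}$: if $y\le1$ the left side is at most
$1+y^2$, and otherwise $y\le y^2$. Let $b_1,\dots,b_n\ge0$ and
$s:=\sum_jb_j^2$. Summing over each multiplicity separately, we find
\begin{equation}\label{F}
 F(b):=\sum_{k\in\cM}c(k)\prod_jb_j^{\gd_j}
 =\prod_je^{b_j^2/2}\prod_{h<j}\bigl(e^{b_hb_j}-b_hb_j\bigr)
 \le e^{s+s^2}.
\end{equation}
Take $b_j:=K^{1/2}a_j$. Then $s=O(1)$, and the first sum in \eqref{sum} equals
$F(b)$.

If $\gd_i\ge r$, then $b_i^{\gd_i}\le b_i^r\max(1,b_i)^{\gd_i}$. Hence the
second sum is at most $b_i^rF(b')$, where $b'$ is $b$ with $b_i$ replaced by
$\max(1,b_i)$. This replacement increases $s$ by at most 1, so $F(b')=O(1)$.
\end{proof}

\section{Proof of Lemma \ref{Lmain}}\label{Spflemma}

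Let $V:=\{i:d_i\ge2\}$. Fix $k\in\cM$ and let $\ell:=|k|$. Since $k$ has no
single edge, no $\gd_i$ equals 1. If $\gd_i\ge2$ for some $i\notin V$, then
$\mu(k)=\hmu(k)=0$ by \eqref{exact}. Otherwise, \eqref{exact} gives
\begin{equation}\label{ratio}
 \mu(k)=\hmu(k)\,q_\ell\prod_{i\in V}\rho_i,
 \qquad\text{where}\quad
 \rho_i:=\frac{(d_i)_{\gd_i}}{\bigl(d_i(d_i-1)\bigr)^{\gd_i/2}}.
\end{equation}

If $\gd_i$ is 0 or 2, then $\rho_i=1$. If $\gd_i\ge3$, then
$0\le(d_i)_{\gd_i}\le d_i(d_i-1)^{\gd_i-1}$, so $0\le\rho_i\le1$; moreover,
\begin{equation}\label{rho}
 \rho_i\ge\prod_{j=0}^{\gd_i-1}\Bigl(1-\frac j{d_i}\Bigr)
 \ge1-\frac{\gd_i^2}{d_i}.
\end{equation}
(When $\gd_i>d_i$, the product is 0 and the right side is negative.)

Next, if $2\ell\le N$, then $q_\ell^{-1}=\prod_{j=1}^\ell(1-(2j-1)/N)$ lies
between $1-\ell^2/N$ and 1. It is smallest when $N=2\ell$, so
$q_\ell\le(2\ell)^\ell/\ell!\le6^\ell$. Thus, for every $\ell$,
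\begin{equation}\label{q}
 0\le q_\ell-1=q_\ell\bigl(1-q_\ell^{-1}\bigr)\le6^\ell\ell^2/N.
\end{equation}

We have $|q_\ell\prod_i\rho_i-1|\le(q_\ell-1)+\sum_i(1-\rho_i)$, and both
$\ell$ and $\gd_i$ are at most $2\ell\le2^\ell$. Consequently,
\eqref{ratio}--\eqref{q} yield, for all $k\in\cM$,
\begin{equation}\label{term}
 \bigl|\mu(k)-\hmu(k)\bigr|
 \le24^{|k|}\,\hmu(k)\Bigl(\frac1N+\sum_{i\in V}\frac{\ett{\gd_i\ge3}}{d_i}\Bigr).
\end{equation}
Now $\sum_ia_i^2\le\sum_id_i^2/N=O(1)$. We multiply \eqref{term} by $R^{|k|}$,
sum over $k$, and use Lemma~\ref{Lsum} with $K=24R$ and $r=3$. This gives
\begin{equation}\label{end}
 \sum_{k\in\cM}R^{|k|}\bigl|\mu(k)-\hmu(k)\bigr|
 =O\Bigl(\frac1N+\sum_{i\in V}\frac{a_i^3}{d_i}\Bigr).
\end{equation}
Since $a_i/d_i\le N^{-1/2}$, the last sum is at most
$N^{-1/2}\sum_ia_i^2=O(N^{-1/2})$.
\qed

\section{Proof of Theorems \ref{T0} and \ref{T1}}\label{Spf}

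Let
\[
 \gL:=\sum_i\gl_i=\frac{\sum_id_i^2}{2N}-\frac12 .
\]
Since $0\le y-\log(1+y)\le y^2/2$ for $y\ge0$, and $\gl_{ij}^2=4\gl_i\gl_j$, it
follows from \eqref{hp} that
\begin{equation}\label{hpbounds}
 e^{-\gL-\gL^2}\le\hp\le e^{-\gL}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
By passing to subsequences, we may assume that either $\gL=O(1)$ or
$\gL\to\infty$.

Suppose first that $\gL=O(1)$. For an integer $u\ge0$, the binomial theorem
gives $\sum_r(-1)^r\binom ur=\ett{u=0}$ and
$\sum_r(-1)^rr\binom ur=-\ett{u=1}$, and thus
\[
 \ett{u\le1}=\sum_{r\ge0}(-1)^r(1-r)\binom ur .
\]
Multiply together the expansions of $\ett{x_{ii}=0}$, $i\in[n]$, and of
$\ett{x_{ij}\le1}$, $i<j$. We obtain, for every multigraph $x$,
\begin{equation}\label{IE}
 \ett{x\simple}=\sum_k\gamma(k)\binom xk,
 \qquad
 \gamma(k):=(-1)^{|k|}\prod_{i<j}(1-k_{ij}).
\end{equation}
Here $\gamma(k)=0$ unless $k\in\cM$, and $|\gamma(k)|\le2^{|k|}$. We may take
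expectations term by term, for $x=X$ because the sum has a bounded number of
non-zero terms, and for $x=\hX$ by Lemma~\ref{Lsum}. Hence, by
Lemma~\ref{Lmain},
\begin{equation}\label{done}
 \bigl|\P(G^*\simple)-\hp\,\bigr|
 \le\sum_{k\in\cM}2^{|k|}\bigl|\mu(k)-\hmu(k)\bigr|
 =O\bigl(N^{-1/2}\bigr).
\end{equation}

Suppose now that $\gL\to\infty$. Then $\hp\to0$ by \eqref{hpbounds}. Let $L$ be
the number of loops in $G^*$. There are $N\gL$ pairs of half-edges that would
form a loop. Each occurs with probability $1/(N-1)$, and two different ones
occur together with probability at most $1/((N-1)(N-3))$. Thus $\E L\ge\gL$ and
$\E L(L-1)\le(\E L)^2(N-1)/(N-3)$. By Chebyshev's inequality,
\[
 \P(G^*\simple)\le\P(L=0)\le\frac{\Var L}{(\E L)^2}
 \le\frac1\gL+\frac2{N-3}\to0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T0}]
By Theorem~\ref{T1}, $\liminf\P(G^*\simple)=\liminf\hp$. By \eqref{hpbounds},
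this is positive if and only if $\gL=O(1)$, that is, $\sum_id_i^2=O(N)$.
\end{proof}

\section{Moments and total variation}\label{Smom}

For a multigraph $x$, let $x^\circ\in\cM$ be what remains when its single edges
are deleted; thus $x^\circ$ consists of the loops and the multiple edges of
$x$. The argument giving \eqref{done} applies to any function of $x^\circ$ with
at most exponential growth.

\begin{theorem}\label{Tf}
Suppose that $\sum_id_i^2=O(N)$, and fix $R\ge1$. Then, uniformly for all
$f:\cM\to\mathbb R$ with $|f(k)|\le R^{|k|}$,
\begin{equation}\label{tf}
 \E f(X^\circ)=\E f(\hX^\circ)+O\bigl(N^{-1/2}\bigr).
\end{equation}
In particular, $\dtv(Z,\hZ)\le\dtv(X^\circ,\hX^\circ)=O(N^{-1/2})$, and
$\E Z^m=\E\hZ^m+O(N^{-1/2})$ for every fixed $m\ge1$.
\end{theorem}

The moment estimate is \cite[Lemma 1.3]{JII}, and the total variation bound is
a quantitative form of \cite[Lemma 4.1]{JII}.

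\begin{proof}
Binomial inversion in each coordinate gives
\[
 f(x^\circ)=\sum_k\gamma_f(k)\binom xk,
 \qquad
 \gamma_f(k):=\sum_y(-1)^{|k|-|y|}\binom ky f(y^\circ).
\]
If $k_{ij}=1$ for some $i<j$, then the terms with $y_{ij}=0$ cancel those with
$y_{ij}=1$. Hence $\gamma_f$ vanishes outside $\cM$. Furthermore,
$|\gamma_f(k)|\le\sum_y\binom kyR^{|y|}=(1+R)^{|k|}$. Taking expectations as in
Section~\ref{Spf}, we obtain \eqref{tf} from Lemma~\ref{Lmain}.

For the total variation bound, let $f$ be an indicator function, and note that
$Z$ is a function of $X^\circ$. For the moments, note also that
$Z^m\le|X^\circ|^{2m}\le(4^m)^{|X^\circ|}$, for every value of $X^\circ$.
\end{proof}

\begin{remark}
The error in \eqref{main}, and thus in \eqref{done} and Theorem~\ref{Tf}, may
be sharpened to $O(\max_id_i/N)$, as in \cite[Remark 1.4]{JII}. To see this,
split the indicator in \eqref{term}. By Lemma~\ref{Lsum} with $r=4$, the case
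$\gd_i\ge4$ contributes $O(\sum_{i\in V}a_i^4/d_i)$. If $\gd_i=3$, then $i$ is
an endpoint of a triple edge, and factoring out the weight $(Ka_ia_j)^3/6$ of
this edge shows that this case contributes
$O(\sum_{i\in V}\sum_ja_i^3a_j^3/d_i)$. Both sums are $O(\max_id_i/N)$, since
$a_i\le d_iN^{-1/2}$ and $\sum_ia_i^2=O(1)$.
\end{remark}

\section{Bipartite graphs}\label{Sbi}

Let $[n]$ be divided into two parts $V'$ and $V''$, and now let $N$ be the sum
of the degrees in each part. The bipartite multigraph $G^*$ is obtained from a
uniformly random bijection between the half-edges in the two parts. Blanchet
and Stauffer \cite{BS} determined when it is simple with probability bounded
away from 0, and \cite[Theorem 5.3]{JII} gives an asymptotic formula when
$\max_id_i=o(N)$. We prove that formula, with an error bound, in its principal
case, where
\[
 \sigma:=\sum_{i\in V'}\sum_{j\in V''}\gl_{ij}^2
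\]
is bounded; here $\gl_{ij}$ is still given by \eqref{gl}. For the cases when
$\sigma\to\infty$ or some degree is of order $N$, we refer to \cite{BS,JII}.

\begin{theorem}\label{Tbi}
In the bipartite model, if $\sigma=O(1)$, then
\[
 \P(G^*\simple)=\prod_{i\in V'}\prod_{j\in V''}(1+\gl_{ij})e^{-\gl_{ij}}
 +O\Bigl(\bigl(\max_id_i/N\bigr)^{1/2}\Bigr).
\]
\end{theorem}

\begin{proof}
Let $S'$ and $S''$ be the sums of $d_i(d_i-1)$ over $V'$ and $V''$, so that
$\sigma=S'S''/N^2$. If $\sigma=0$, the probability and the product both equal
1. Otherwise, replace \eqref{a} by
\[
 a_i:=\sigma^{1/4}\sqrt{d_i(d_i-1)/S'}\quad(i\in V'),
\]
and similarly for $V''$. Then $a_ia_j=\gl_{ij}$ for $i\in V'$ and $j\in V''$,
and $\sum_ia_i^2=2\sigma^{1/2}=O(1)$.

Let $\hX$ and the multigraphs in $\cM$ have edges only between the two parts.
Lemmas \ref{Lexact} and \ref{Lsum} and the formula \eqref{ratio} remain valid,
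with $q_\ell:=N^\ell/(N)_\ell$ for $\ell\le N$ and $q_\ell:=1$ otherwise. So
does \eqref{q}, because $q_\ell\le\ell^\ell/\ell!\le e^\ell$ and
$q_\ell^{-1}\ge1-\ell^2/N$. Hence \eqref{end} holds, and by \eqref{IE} the
error is $O(1/N+\sum_{i\in V}a_i^3/d_i)$. Finally, since $S''\le N\max_id_i$,
\[
 \sum_{i\in V\cap V'}\frac{a_i^3}{d_i}
 \le\frac{\sigma^{1/4}}{\sqrt{S'}}\,\sigma^{1/2}
 =\sigma^{1/4}\frac{\sqrt{S''}}N
 \le\sigma^{1/4}\bigl(\max_id_i/N\bigr)^{1/2},
\]
and the same bound holds for $V''$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHH}
O. Angel, R. van der Hofstad and C. Holmgren,
Limit laws for self-loops and multiple edges in the configuration model.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{55} (2019),
1509--1530.

\bibitem{BC}
E. A. Bender and E. R. Canfield,
The asymptotic number of labeled graphs with given degree sequences.
\emph{J. Combin. Theory Ser. A} \textbf{24} (1978), 296--307.

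\bibitem{BS}
J. Blanchet and A. Stauffer,
Characterizing optimal sampling of binary contingency tables via the
configuration model.
\emph{Random Structures Algorithms} \textbf{42} (2013), 159--184.

\bibitem{BB80}
B. Bollob\'as,
A probabilistic proof of an asymptotic formula for the number of labelled
regular graphs.
\emph{European J. Combin.} \textbf{1} (1980), 311--316.

\bibitem{JI}
S. Janson,
The probability that a random multigraph is simple.
\emph{Combin. Probab. Comput.} \textbf{18} (2009), 205--225.
Numbering as in arXiv:math/0609802.

\bibitem{JII}
S. Janson,
The probability that a random multigraph is simple, II.
\emph{J. Appl. Probab.} \textbf{51A} (2014), 123--137.
Numbering as in the July 2013 version, arXiv:1307.6344.

\bibitem{McKay}
B. D. McKay,
Asymptotics for symmetric 0-1 matrices with prescribed row sums.
\emph{Ars Combin.} \textbf{19A} (1985), 15--25.

\bibitem{MW}
B. D. McKay and N. C. Wormald,
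Asymptotic enumeration by degree sequence of graphs with degrees $o(n^{1/2})$.
\emph{Combinatorica} \textbf{11} (1991), 369--382.

\bibitem{dP}
\'E. de Panafieu,
Analytic combinatorics of connected graphs.
arXiv:1605.08597.

\bibitem{dPR}
\'E. de Panafieu and L. Ramos,
Graphs with degree constraints.
arXiv:1506.03061.

\end{thebibliography}

\end{document}
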